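\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\J}{\mathcal J}

\begin{document}

\title[The Sobolev threshold for the periodic Shrira equation]{The Sobolev Threshold for the Periodic Cauchy Problem\\ of the Two-dimensional Benjamin-Ono (Shrira) Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the initial value problem for
$$u_t+\mathcal H\Delta u+uu_x=0,\qquad (x,y)\in\T^2,$$
with $\mathcal H$ the Hilbert transform in $x$, is locally well-posed in $H^s(\T^2)$ for every $s>1$. Uniqueness is unconditional, and nothing is assumed about the mean of the datum. The range known before was $s>3/2$. The index $1$ cannot be lowered, since norm inflation occurs for every $s<1$, $s\neq0$. We do not decide the endpoint $s=1$.
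\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the initial value problem (IVP)
\begin{equation}\label{BO}
\left.\begin{array}{rl}
u_t+\mathcal H\Delta u+uu_x&\hspace{-2mm}=0,\qquad (x,y)\in\T^2,\ t\in\R,\\
u(x,y,0)&\hspace{-2mm}=u^0(x,y),
\end{array}\right\}
\end{equation}
for a real function $u$ on the torus $\T^2=\R^2/(2\pi\Z)^2$. At the frequency $(m,n)\in\Z^2$, the Hilbert transform $\mathcal H$ has symbol $-i\sgn(m)$, with $\sgn(0)=0$, and $\Delta$ has symbol $-(m^2+n^2)$.

Pelinovsky and Shrira \cite{PS} obtained this equation as a model for long waves in shear flows. For functions that do not depend on $y$ it is the Benjamin-Ono equation, which is well understood on the circle. Molinet \cite{M} proved well-posedness in $L^2(\T)$ using Tao's gauge transformation \cite{T}, and G\'erard, Kappeler and Topalov \cite{GKT} reached the sharp range $s>-1/2$ using integrability.

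In two dimensions, Kato's theory \cite{Ka} gives local well-posedness (LWP) in $H^s$ for $s>2$. Bustamante, Jim\'enez Urrea and Mej\'ia lowered this to $s>3/2$ on $\R^2$ in \cite{BJM1}. In \cite{BJM2} they reached $s>7/4$ on $\T^2$, for data with zero mean in $x$, by means of a localized Strichartz estimate. Schippa \cite{S} then proved LWP in $H^s(\T^2)$ for $s>3/2$ and general data, using short-time bilinear estimates. Ria\~no \cite{R} obtained the same range in short-time Bourgain spaces. As far as we know, this is the best result to date.

We determine the threshold.

\begin{Theorem}\label{TP}
Let $s>1$ and $R_0>0$. There is $T=T(s,R_0)>0$ such that, for every real $u^0$ with $\|u^0\|_{H^s(\T^2)}\le R_0$, the IVP \eqref{BO} has a solution $u\in C([0,T];H^s(\T^2))$. It is the only solution in $L^\infty([0,T];H^s(\T^2))$. The map $u^0\mapsto u$ is continuous from this ball of $H^s(\T^2)$ into $C([0,T];H^s(\T^2))$.
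\end{Theorem}

\begin{Theorem}\label{TI}
Let $s<1$, $s\ne0$. For every $\eta>0$ there are $t_*\in(0,\eta)$ and a smooth real solution $u$ on $[0,t_*]$, with zero mean in $x$, such that
$$\|u(0)\|_{H^s(\T^2)}<\eta\qquad\text{and}\qquad\|u(t_*)\|_{H^s(\T^2)}>1/\eta .$$
\end{Theorem}

\begin{remark}
The threshold lies one derivative above the scaling index $s=0$. That index must be left out of Theorem \ref{TI} because the $L^2$ norm is conserved. Our estimates lose small powers of the frequency, so the case $s=1$ remains open.
\end{remark}

We now describe the proof of Theorem \ref{TP}. On $\{m>0\}$ the linear flow is the Schr\"odinger group, and two frequencies resonate when they are orthogonal. An integration by parts in time and a count of lattice points control the difference of two solutions in a weak norm. They also control every term of the energy estimate except one, in which a wave of low frequency $K$ turns the wave vector of a wave with $m\sim M\gg K$. For that term the same argument costs up to $K^{3/2}$.

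The new idea is to use an equivalent $H^s$ energy whose weight varies with the direction of $(m,n)$ only where the slope $n/m$ is close to a Diophantine number $p$. Near such a direction, the lowest frequencies can be removed by a gauge transformation obtained by inverting $\partial_x+p\partial_y$. For $K>M^{1/3}$, the high frequency wave is then almost free for a time $(MK)^{-1/2}$, which is much longer than the usual $M^{-1}$. On this time scale the Diophantine condition improves the lattice count, and the cost falls to just above $K$.

Several tools come from earlier work. Frequency dependent time localization is taken from \cite{BGT,KT,IKT}, integration by parts in time from the normal form method (see \cite{BIT}), and the use of quadratic variation from the theory of $V^2$ spaces (see \cite{HHK}). Our gauge is a directional version of the one in \cite{T}. Lemma \ref{orth} is an angular decomposition of the kind used in \cite{BHHT} and, for the periodic Zakharov-Kuznetsov equation, in \cite{KS}. Exactly orthogonal resonances were treated by Liu and Oh \cite{LO} for the quadratic Schr\"odinger equation; see \cite{HKO} for related systems with derivatives. Theorem \ref{TI} uses approximation by a resonant system, as in \cite{CKSTT}, when $s>0$. When $s<0$ it uses a transfer from high to low frequencies, as in \cite{BT}.

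Section 2 fixes the notation. Section 3 contains the estimates for the linear flow, and Section 4 the a priori estimates. The two theorems are proved in Sections 5 and 6.

\section{Notation}

\subsection{} We write $z=(x,y)$, $k=(m,n)$, $\ell=(\ell_1,\ell_2)$ and $f=\sum_kf_ke^{ik\cdot z}$, and we identify $f$ with the sequence $(f_k)$. The support of this sequence is the \emph{spectrum} of $f$. The torus has measure one, $\|\cdot\|$ is the norm of $L^2(\T^2)=l^2(\Z^2)$, and $\|f\|_\A:=\sum|f_k|$ is the norm of the Wiener algebra.

\subsection{} The letters $H,K,K',M,N,N'$ denote numbers in $\{1,2,4,\dots\}$. The operators $P_K$, $P_{<\lambda}$ and $P_{\ge\lambda}$ are the sharp projections on $K\le|k|<2K$, $|k|<\lambda$ and $|k|\ge\lambda$.

\subsection{} In Sections 2 to 5 we fix
$$r=1+\gamma,\qquad 0<\gamma\le1/2,\qquad\delta:=\gamma/50,\qquad\epsilon:=\gamma\delta/10 .$$
The space $H^r$ is an algebra and $\|f\|_\A\lesssim\|f\|_{H^r}$. Implicit constants may depend on $r$ and on the numbers $C_a$ and $R$ introduced below. We say that $M$ is \emph{large} if it exceeds a suitable constant depending on $r$.

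\subsection{} A \emph{weight} is a sequence $a=(a_N)$ with $a_1=1$ and $2\le a_{2N}/a_N\le C_a$ for some constant $C_a$. We put $\|f\|_a^2:=|f_{(0,0)}|^2+\sum_Na_N^2\|P_Nf\|^2$ and $\|u\|_{a,T}:=\sup_{[0,T]}\|u(t)\|_a$. Young's inequality and the geometric growth of $a$ give
\begin{equation}\label{tame}
\|f^2\|_a\lesssim\|f\|_\A\|f\|_a,\qquad\sum_Na_N^2\|P_{\ge N/16}f\|^2\lesssim\|f\|_a^2 .
\end{equation}

\subsection{} Let $\omega(k):=\sgn(m)|k|^2$ and $(W(t)f)_k:=e^{-it\omega(k)}f_k$. Since $\omega$ is odd, $\overline{W(t)f}=W(t)\bar f$. The equation reads
\begin{equation}\label{four}
\partial_tu_k=-i\omega(k)u_k-imF_k,\qquad F:=u^2/2 .
\end{equation}
In particular, the coefficients with $m=0$ are constant. We consider real distributional solutions with
\begin{equation}\label{hyp}
\|u\|_{L^\infty([0,T];H^r)}\le R,\qquad 0<T\le1 .
\end{equation}
After a change on a null set of times, such a solution is continuous in $L^2$, obeys the bound at every time, and has $C^1$ Fourier coefficients.

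\subsection{} A function $v\in L^2(\R\times\T^2)$ has \emph{modulation at most} $\Lambda$ if, for every $k$, the Fourier transform of $t\mapsto v_k(t)$ is supported in $\{\tau:|\tau+|k|^2|\le\Lambda\}$.

\subsection{} A \emph{triad} is a triple of nonzero vectors $k_j=(m_j,n_j)\in\Z^2$ with $k_1+k_2+k_3=0$ and $\mu:=\max|m_j|\ge1$. We associate with it
$$\Omega:=\omega(k_1)+\omega(k_2)+\omega(k_3),\qquad\K:=(1+|\Omega|/\mu)^{\epsilon-1}.$$
We denote by $\nu_T$ the measure of mass $3$ on $[0,T]$ formed by $T^{-1}dt$ and the unit masses at $0$ and $T$.

\subsection{} Let $\D$ be the set of $p\in\R$ such that $|\ell_1+p\ell_2|\ge c_0|\ell_2|^{-1-\epsilon}$ for all $\ell\in\Z^2$ with $\ell_2\ne0$. It is even and $1$-periodic, and $[0,1]\setminus\D$ has measure at most $2c_0\sum_{j\ge1}j^{-1-\epsilon}$. We fix $c_0>0$ so that this is at most $1/2$. With $e_p:=(1,p)$ we have
\begin{equation}\label{dio}
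|e_p\cdot\ell|\ge c_0|\ell|^{-1-\epsilon}\qquad(p\in\D,\ \ell\in\Z^2\setminus\{0\}).
\end{equation}

\section{Linear Estimates}

This section collects estimates for the group $W(t)$ and for sums over triads. They are transferred to solutions as follows. Let $u$ satisfy \eqref{hyp} and let $I=[t_0,t_1]\subset[0,T]$ have length at most $1/K$. By Duhamel's formula, for $t\in I$,
\begin{equation}\label{duh}
P_Ku(t)=W(t)f+\int_I\mathbf 1_{[t',t_1]}(t)\,W(t)f^{t'}\,dt',\qquad\|f\|+\int_I\|f^{t'}\|\,dt'\lesssim K^{-r},
\end{equation}
where $f=W(-t_0)P_Ku(t_0)$ and $f^{t'}=-W(-t')P_K\partial_xF(t')$.

The first lemma is a standard short-time Strichartz estimate (compare \cite{BGT,KT}).

\begin{lemma}\label{str}
A solution satisfying \eqref{hyp} obeys $\|P_Ku\|_{L^2([0,T];L^\infty)}\lesssim K^{-1/2}$.
\end{lemma}

\begin{proof}
By van der Corput's second derivative test, $|\sum_{|m|\le2K}e^{i(mx-tm^2)}|\lesssim K|t|^{1/2}+|t|^{-1/2}$. So for $|t|\le1/K$ the kernel of $e^{\pm it\Delta}$, restricted to frequencies in $[-2K,2K]^2$, is $O(\min(K^2,|t|^{-1}))$. The $TT^*$ argument gives
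$$\|W(t)P_Kf\|_{L^2(I;L^\infty)}\lesssim(\log2K)^{1/2}\|f\|,\qquad|I|\le1/K,$$
for the parts of $f$ with $m>0$ and $m<0$. For the part with $m=0$ this follows from the Cauchy-Schwarz inequality. Now use \eqref{duh} and add the squares over $K$ intervals.
\end{proof}

The next bilinear estimate is where the Diophantine condition improves the lattice count.

\begin{lemma}\label{bil}
Let $p\in\D$, let $M$ be large and let $1\le B\le M^{1-\delta}$. Put $Q_B:=(M/B)^{1/2}$ and $L_B:=(MB)^{1/2}$. Let $f$ have spectrum in $\{|\ell|\lesssim B\}$. Let $v$ have modulation at most $\Lambda$ and spectrum within distance $O(B)$ of $\{\lambda e_p:\lambda\sim M\}$. Suppose that one of the two spectra lies in a strip of width $d$ parallel to $e_p$. Then, for any symbol with $|\sigma|\le1$,
$$\Big\|\sum_\ell\sigma(\ell,k)(W(t)f)_\ell\,v_{k-\ell}(t)\Big\|_{L^2_tl^2_k}^2\lesssim\min\Big\{M^2,\ M^\epsilon\Big(1+\frac d{Q_B}\Big)\Big(1+\frac\Lambda{L_B}\Big)\Big\}\|f\|^2\|v\|_{L^2(\R\times\T^2)}^2 .$$
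\end{lemma}

\begin{proof}
Take the Fourier transform in $t$ and apply the Cauchy-Schwarz inequality in $\ell$. It then suffices to count, for fixed $(\tau,k)$, the $\ell$ in the spectrum of $f$ such that $k-\ell$ is in the spectrum of $v$ and
$$|\tau+g(\ell)|\le\Lambda,\qquad g(\ell):=\omega(\ell)+|k-\ell|^2 .$$
There are $O(M^2)$ of them. If there is one, then $k=\lambda e_p+O(B)$ with $\lambda\sim M$.

Split these $\ell$ into $O((1+d/Q_B)(1+\Lambda/L_B))$ classes such that, in each class, $\sgn\ell_1$ is constant, $g$ varies by at most $L_B$, and the component of $\ell$ orthogonal to $e_p$ varies by at most $Q_B$. Let $\ell,\ell'$ be in one class and put $\xi=\ell-\ell'$. Then
$$g(\ell)-g(\ell')=\xi\cdot\big(-2k+(1+\sgn\ell_1)(\ell+\ell')\big)=-2\lambda\,e_p\cdot\xi+O(B|\xi|),\qquad|\xi|\le Q_B+|e_p\cdot\xi| .$$
Since $BQ_B=L_B$ and $B\ll M$, we get $|e_p\cdot\xi|\lesssim L_B/M=1/Q_B$ and $|\xi|\lesssim Q_B$. Thus the numbers $e_p\cdot\ell$ of a class lie in an interval of length $O(1/Q_B)$. By \eqref{dio} their mutual distances are $\gtrsim Q_B^{-1-\epsilon}$. Hence a class has $O(M^\epsilon)$ elements.
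\end{proof}

\begin{lemma}\label{orth}
Given $K$, $N$ and $\Lambda>0$, the set $\{\ell\in\Z^2:|\ell|\sim K\}$ has a partition into sets $E$, each contained in a rectangle with sides $O(\Lambda/K)$ and $O(\Lambda/N)$. With each $E$ one can associate sets $E',E''\subset\Z^2$ so that:
\begin{enumerate}
\item[(i)] if $\ell\in E$, $|k|\sim N$ and $|k\cdot\ell|\le\Lambda$, then $k\in E'$ and $k+\ell\in E''$;
\item[(ii)] $\sum_E\|f\|_{l^2(E)}\|g\|_{l^2(E')}\|h\|_{l^2(E'')}\lesssim\|f\|\|g\|\|h\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha=\min(1,\Lambda/(KN))$. Divide the unit circle into equal arcs of length $\sim\alpha$, with midpoints $\theta$. For $j\in\Z$, let $E_{\theta,j}$ consist of the $\ell$ whose direction lies in the arc of $\theta$ and which satisfy $j\le\ell\cdot\theta/(N\alpha)<j+1$. This set lies in a rectangle with sides $N\alpha$ and $O(K\alpha)$. In the situation of (i) we have $|k\cdot\theta|\le CN\alpha$. So we take
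$$E'_\theta=\{k:|k|\sim N,\ |k\cdot\theta|\le CN\alpha\},\qquad E''_{\theta,j}=\{k:|k\cdot\theta-jN\alpha|\le(C+1)N\alpha\}.$$
The sets $E'_\theta$ have bounded overlap, and so do the sets $E''_{\theta,j}$ for fixed $\theta$. The Cauchy-Schwarz inequality, first in $j$ and then in $\theta$, gives (ii).
\end{proof}

Young's inequality on each $E$ now gives, for nonnegative sequences,
\begin{equation}\label{count}
\sum_{|\ell|\sim K,\ |k|\sim N,\ |k\cdot\ell|\le\Lambda}f_\ell\,g_k\,h_{k+\ell}\lesssim(1+\Lambda/K)^{1/2}(1+\Lambda/N)^{1/2}\|f\|\|g\|\|h\| .
\end{equation}

\begin{lemma}\label{tri}
Let $K,M\lesssim N$ and let $f^1,f^2,f^3$ be nonnegative sequences. The sum over the triads with $|k_1|\sim K$, $|k_2|\sim|k_3|\sim N$ and $\mu\lesssim M$ satisfies
$$\sum\K\,f^1_{k_1}f^2_{k_2}f^3_{k_3}\lesssim K^\epsilon(1+M/K)^{1/2}\|f^1\|\|f^2\|\|f^3\| .$$
\end{lemma}

\begin{proof}
Suppose first that no $m_j$ vanishes. Two of them, $m_i$ and $m_j$, have the same sign, and then $|\Omega|=2|k_i\cdot k_j|$. If $\{i,j\}=\{2,3\}$ and $K\ll N$, then $|\Omega|\sim N^2$ and $\K\lesssim K^{\epsilon-1}$, so Young's inequality suffices. Otherwise $k_i$ and $k_j$ have sizes $\sim K$ and $\sim N$. We apply \eqref{count} with dyadic $\Lambda$ and obtain the constant
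$$\sum_{M\le\Lambda\lesssim KN}\Big(\frac M\Lambda\Big)^{1-\epsilon}\Big(1+\frac\Lambda K\Big)^{\frac12}\Big(1+\frac\Lambda N\Big)^{\frac12}\lesssim\Big(1+\frac MK\Big)^{\frac12}\sum_{M\le\Lambda\lesssim KN}\Big[\Big(\frac M\Lambda\Big)^{\frac12-\epsilon}+\Big(\frac\Lambda N\Big)^\epsilon\Big].$$
The last sum is $O(K^\epsilon)$.

If $m_j=0$, write the other two vectors as $(m,n)$ and $(-m,-n')$. Then $k_j=(0,n'-n)$ and $|\Omega|=|n^2-n'^2|\gtrsim K|n+n'|$. By the Cauchy-Schwarz inequality, the matrix $f^j_{(0,n'-n)}(1+K|n+n'|/M)^{\epsilon-1}$ has row and column sums $\lesssim(1+M/K)^{1/2}\|f^j\|$. We apply Schur's test for each $m$ and add over $m$.
\end{proof}

\begin{lemma}\label{nf}
Let $T\le1$. For $j=1,2,3$, suppose that $\partial_tv^j_k=-i\omega(k)v^j_k-imG^j_k$ on $[0,T]$ with $G^j_k$ continuous, and put $f^j_k:=|v^j_k|+|G^j_k|$. Then, for every triad,
$$\Big|\int_0^Tv^1_{k_1}v^2_{k_2}v^3_{k_3}\,dt\Big|\lesssim T^{\epsilon/2}\,\K\int f^1_{k_1}f^2_{k_2}f^3_{k_3}\,d\nu_T .$$
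\end{lemma}

\begin{proof}
If $|\Omega|\le\mu T^{-1/2}$, the trivial bound gives the factor $T\lesssim T^{1/2}\K$. Otherwise we use that the integrand $X$ satisfies $|X'+i\Omega X|\le3\mu f^1_{k_1}f^2_{k_2}f^3_{k_3}$. Integrating in time gives the factor $\mu/|\Omega|\lesssim T^{\epsilon/2}\K$.
\end{proof}

\section{A Priori Estimates}

In this section we prove the two estimates from which Theorem \ref{TP} follows.

\begin{lemma}\label{EE}
Let $u$ be a smooth solution satisfying \eqref{hyp} and let $a$ be a weight. Then
$$\|u\|_{a,T}^2\le C_1\|u(0)\|_a^2+C_2T^{\epsilon/2}\|u\|_{a,T}^2,$$
where $C_1$ depends only on $C_a$, and $C_2$ only on $r$, $C_a$ and $R$.
\end{lemma}

\begin{lemma}\label{DE}
Put $\|f\|_Z^2:=\sum_k|f_k|^2/\max(1,|m|)$. Any two solutions $u,\tilde u$ satisfying \eqref{hyp} obey
$$\sup_{[0,T]}\|u(t)-\tilde u(t)\|_Z\lesssim\|u(0)-\tilde u(0)\|_Z .$$
\end{lemma}

The symmetry $u\mapsto u(x+ct,y,t)-c$ does not change $|u_k|$ for $k\ne0$. So in subsections \ref{s1} to \ref{s4}, which prove Lemma \ref{EE}, we assume that $u_{(0,0)}=0$.

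\subsection{The energy}\label{s1}
For an integer $j\ge1$ let
$$\theta_j(p):=\frac{|\D\cap[j,2j]\cap[|p|,\infty)|}{|\D\cap[j,2j]|},$$
and let $\theta_j:=0$ for $j<1$. For $j\geq1$, this function equals $1$ for $|p|\le j$, vanishes for $|p|\ge2j$, and satisfies $|\theta_j'|\le(2/j)\mathbf 1_\D$ almost everywhere.

Fix $M\le N$ and put $P:=N/M$. Let $\phi$ be the convolution of $\theta_{4P}-\theta_{P/8}$ with a standard nonnegative mollifier of radius $PM^{-2/3}/16$. Then $0\le\phi\le1$, $\phi(p)=1$ if $P\le|e_p|\le2P$, and $|e_p|\sim P$ on the support of $\phi$. Moreover $|\phi'|\lesssim P^{-1}$ and $|\phi''|\lesssim P^{-2}M^{2/3}$. The support of $\phi'$ lies within distance $PM^{-2/3}/16$ of
$$\D_P:=\D\cap\{P/8\le|p|\le8P\}.$$

For $k\in\R^2$ let $\Phi(k):=\phi(n/m)$ if $m>0$, and $\Phi(k):=0$ otherwise. For $p\in\D_P$ let $S_p(B)$ be the closed $B$-neighborhood of the segment
$$\Gamma_p:=\{\lambda e_p:\lambda>0,\ N/4\le|\lambda e_p|\le8N\}.$$
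On this segment $\lambda\sim M$. In the region $|k|\sim N$ we have $m\sim M$ on the support of $\Phi$, and
\begin{equation}\label{Phi}
|\nabla\Phi|\lesssim M^{-1},\qquad|\partial_n\Phi|\lesssim N^{-1},\qquad|\nabla^2\Phi|\lesssim M^{-4/3}.
\end{equation}
For $m\sim M$ and $p\in\D_P$,
\begin{equation}\label{dist}
\operatorname{dist}(k,\R e_p)=\frac{|n-pm|}{|e_p|}\sim\frac MP\Big|\frac nm-p\Big| .
\end{equation}

Let $\rho(k)\in[0,1]$ be a fixed smooth function of $|k|^2/N^2$ that equals $1$ for $N\le|k|\le2N$ and is supported in $N/2\le|k|\le4N$. We define
$$w:=\rho\,\Phi,\qquad\mathcal E_{M,N}:=\sum_{m\ge1,\,n\in\Z}\frac Mm\,w(k)|u_k|^2,\qquad\mathcal E:=\sum_{M\le N}a_N^2\,\mathcal E_{M,N}.$$
For each $k$ with $m\ge1$, we have $w(k)\ne0$ for $O(1)$ pairs $(M,N)$, and $w(k)=1$ for at least one pair. Since $u$ is real, $\mathcal E$ is comparable to the part of $\|u\|_a^2$ with $m\ne0$, with constants depending only on $C_a$.

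The main term in the variation of $\mathcal E$ is the following. For $M$ large and $K\le M^{1-\delta}$, let
$$\sigma(\ell,k):=M\rho(k)\big(\Phi(k+\ell)-\Phi(k)\big),\qquad\J_{K,M,N}:=\int_0^T\sum_{\substack{K\le|\ell|<2K\\ \ell_1>0}}\sum_k\sigma(\ell,k)\,u_\ell u_k\overline{u_{k+\ell}}\,dt .$$
Put $U_N(t):=\|P_{\ge N/16}u(t)\|$. Since $|\sigma|\lesssim K$ and $\|P_Ku\|_\A\lesssim K^{-\gamma}$,
\begin{equation}\label{triv}
|\J_{K,M,N}|\lesssim K^{1-\gamma}\int_0^TU_N^2\,dt .
\end{equation}

\begin{lemma}\label{flux}
If $M$ is large and $K\le M^{1-\delta}$, then $\sum_{N\ge M}a_N^2|\J_{K,M,N}|\lesssim M^{-2\epsilon}\|u\|_{a,T}^2$.
\end{lemma}

We first deduce Lemma \ref{EE} from this.

\subsection{Proof of Lemma \ref{EE}}
The modes with $m=0$ are constant, and $T$ may be replaced by any smaller time. So it suffices to show that
\begin{equation}\label{goal}
|\mathcal E(T)-\mathcal E(0)|\lesssim T^{\epsilon/2}\|u\|_{a,T}^2 .
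\end{equation}
Let $K_M$ be the greatest dyadic number not exceeding $M^{1-\delta}$ if $M$ is large, and let $K_M=1$ otherwise. Write $X_{\ell,k}:=u_\ell u_k\overline{u_{k+\ell}}$. By \eqref{four}, $\mathcal E_{M,N}'=M\im\sum w(k+\ell)X_{\ell,k}$. The terms in which both $|\ell|$ and $|k|$ are less than $K_M$ vanish. The substitution $(\ell,k)\mapsto(-\ell,k+\ell)$ conjugates $X_{\ell,k}$. Therefore
\begin{equation}\label{split}
\mathcal E_{M,N}'=M\im\sum_{|\ell|,|k|\ge K_M}w(k+\ell)X_{\ell,k}+M\im\sum_{0<|\ell|<K_M}\sum_k\big(w(k+\ell)-w(k)\big)X_{\ell,k}.
\end{equation}
We apply Lemma \ref{nf} to the triads $(\ell,k,-k-\ell)$, with $f_k:=|u_k|+|F_k|$. Note that $\|f\|_{H^r}\lesssim1$ and, by \eqref{tame}, $\|f\|_a\lesssim\|u\|_a$. We write $f_{\sim N}$ for the restriction of $f$ to $|k|\sim N$.

\emph{The first sum.} Order the triad so that $|k_1|\le|k_2|\le|k_3|$, with $|k_1|\sim K$ and $|k_2|\sim|k_3|\sim N'$. Each triad occurs for $O(1)$ pairs $(M,N)$, with a coefficient at most $Ma_N^2$.

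If $k+\ell=-k_1$, the coefficient is $\lesssim Ka_K^2\lesssim K(K/N')^2a_{N'}^2$, and we use Lemma \ref{tri} with $\mu\lesssim N'$. Otherwise $K\gtrsim K_M$, so $M\lesssim K^{1+2\delta}$, and we use Lemma \ref{tri} with $\mu\lesssim M+K$. In both cases the contribution to \eqref{goal} is
$$\lesssim T^{\epsilon/2}\int\sum_{K,N'}K^{1+3\delta+\epsilon}\|P_Kf\|\,a_{N'}^2\|f_{\sim N'}\|^2\,d\nu_T\lesssim T^{\epsilon/2}\|u\|_{a,T}^2,$$
because $3\delta+\epsilon<\gamma$.

\emph{The second sum.} Here $M$ is large, $\mu\sim M$ and $|k|\sim|k+\ell|\sim N$. By the substitution above, the terms with $\ell_1<0$ contribute the same as those with $\ell_1>0$. So let $\ell_1\ge0$ and $K\le|\ell|<2K$, and write
$$M\big(w(k+\ell)-w(k)\big)=\sigma(\ell,k)+M\big(\rho(k+\ell)-\rho(k)\big)\Phi(k+\ell).$$
Since $|k+\ell|^2-|k|^2=\omega(\ell)-\Omega$, the last term is $O(MN^{-2}(|\Omega|+K^2))$. The same bound holds for $\sigma$ when $\ell_1=0$. Indeed, $\sigma\ne0$ then forces $|n|\sim N$, so that $|\Omega|\sim KN$, while $|\sigma|\lesssim MK/N$ by \eqref{Phi}.

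As $|\Omega|\lesssim KN$, we have $MN^{-2}|\Omega|\K\lesssim(M/N)K^\epsilon$. We estimate this part by Young's inequality, and the part $MN^{-2}K^2\K$ by Lemma \ref{tri}. Together they contribute
$$\lesssim T^{\epsilon/2}\int\sum_{K\le M\le N}\frac MN\,K^{1+\epsilon}\|P_Kf\|\,a_N^2\|f_{\sim N}\|^2\,d\nu_T\lesssim T^{\epsilon/2}\|u\|_{a,T}^2 .$$

Only the terms $\J_{K,M,N}$ remain. By \eqref{triv}, \eqref{tame} and Lemma \ref{flux},
$$\sum_Na_N^2|\J_{K,M,N}|\lesssim\min(TM,M^{-2\epsilon})\|u\|_{a,T}^2\le T^{\epsilon/2}M^{-\epsilon}\|u\|_{a,T}^2 .$$
Adding over $K\le M$ and over $M$ gives \eqref{goal}.\qed

\subsection{A gauge transformation along a Diophantine direction}
We first separate the low frequencies in the nonlinearity. For $H\le N/16$ put $G:=\frac12(P_{\ge H}u)^2$ and $\vartheta_H(t):=\sum_{K\ge H}\|P_Ku(t)\|_{L^\infty}$. Then
\begin{equation}\label{para}
F_k=(u\,P_{<H}u)_k+G_k\quad\text{for }|k|\ge N/8,\qquad\|P_{\ge N/8}G\|\lesssim\vartheta_HU_N .
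\end{equation}
By \eqref{hyp} and Lemma \ref{str},
\begin{equation}\label{vth}
\vartheta_H(t)\lesssim H^{-\gamma},\qquad\int_0^TH\vartheta_H^2\,dt\lesssim1 .
\end{equation}

In the rest of this subsection $M$ is large, $H$ is the greatest dyadic number not exceeding $M^{2/3}$, and
$$M^{1/3+\epsilon}\le J\le M^{1-\delta},\qquad Q:=(M/J)^{1/2},\qquad L:=(MJ)^{1/2}.$$
Thus $L=JQ=M/Q\ge M^{2/3}$ and $J/Q\ge M^{3\epsilon/2}$.

Fix $p\in\D_P$ and a constant $C_0\geq1$. We call $\chi:\R^2\to\R$ \emph{adapted} to $p$ if it is supported in $S_p(C_0J)$, is $O(1)$, and has Lipschitz constant $O(1/J)$. We write $u^\chi_k:=\chi(k)u_k$. Define $h_p(t)\ge0$ by
$$h_p^2:=\sum_{K'<H}(K')^{-\gamma}\frac J{J+K'}\,\|u\|_{l^2(S_p(3C_0(J+K')))}^2+H\|G\|_{l^2(S_p(C_0J))}^2 .$$
The term $K'=1$ shows that $\|u^\chi\|\lesssim h_p$.

\begin{lemma}\label{gauge}
Let $I\subset[0,T]$ be an interval with $1/(2L)\le|I|\le1/L$, and put $A^2:=M^\epsilon L\int_Ih_p^2\,dt$. There is a real function $\Psi$ on $I\times\T^2$ with
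\begin{equation}\label{wien}
\sum_\xi\sup_{t\in I}|(e^{\pm i\Psi})_\xi|\lesssim1
\end{equation}
and with the following property. For every adapted $\chi$ there is a function $v$, with spectrum in $S_p(2C_0J)$, such that:
\begin{enumerate}
\item[(i)] $\|v-e^{i\Psi}u^\chi\|\lesssim M^{-2}h_p$ on $I$;
\item[(ii)] for every interval $I'\subset I$ one has $\mathbf 1_{I'}v=\sum_{\Lambda\in\{L,2L,4L,\dots\}}v^\Lambda$, where $v^\Lambda$ has spectrum in $S_p(2C_0J)$, modulation at most $\Lambda$, and $\|v^\Lambda\|_{L^2(\R\times\T^2)}\lesssim\Lambda^{-1/2}A$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: the phase.} Let $u^\flat:=P_{<Q}u$ and
$$\Psi:=\sum_{0<|\ell|<Q}\frac{u_\ell}{2i\,e_p\cdot\ell}\,e^{i\ell\cdot z},\qquad\text{so that}\quad2e_p\cdot\nabla\Psi=u^\flat .$$
By \eqref{dio}, the numbers $e_p\cdot\ell$ with $|\ell|<2K'$, which include $0$, have mutual distances $\gtrsim(K')^{-1-\epsilon}$. Hence $\sum_{0<|\ell|<2K'}|e_p\cdot\ell|^{-2}\lesssim(K')^{2+2\epsilon}$. As $\epsilon<\gamma$, the map $u^\flat\mapsto\Psi$ is bounded from $H^r$ to $\A$. Since $\|\partial_tu^\flat\|_{H^r}\lesssim Q^2$, we get
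$$\|\Psi\|_\A\lesssim1,\qquad\|\nabla\Psi\|_\A\lesssim Q,\qquad\|\Delta\Psi\|_\A+\|\Psi_t\|_\A\lesssim Q^2\le L .$$
Therefore $\|e^{\pm i\Psi}\|_\A\lesssim1$ and $\int_I\|\partial_te^{\pm i\Psi}\|_\A\,dt\lesssim1$, which gives \eqref{wien}.

The norm $\sum_\xi e^{|\xi|/Q}|f_\xi|$ is also an algebra norm, and it is $O(1)$ for $f=\Psi$. It follows that $\sum_{|\xi|>J}|(e^{i\Psi})_\xi|\lesssim e^{-J/Q}\lesssim M^{-2}$. So (i) holds with $v:=\Pi(e^{i\Psi}u^\chi)$, where $\Pi$ projects on the frequencies in $S_p(2C_0J)$.

\emph{Step 2: the equation.} On the support of $\chi$ we have $m\sim M$ and $\omega(k)=|k|^2$. By \eqref{four} and \eqref{para},
$$(\partial_t-i\Delta)v=\Pi\,e^{i\Psi}(\mathcal C+\mathcal R),$$
where
\begin{align*}
\mathcal C&:=u^\flat\partial_xu^\chi-\partial_x(u\,P_{<H}u)^\chi,\\
\mathcal R&:=(2\nabla\Psi\cdot\nabla-u^\flat\partial_x)u^\chi+(i\Psi_t+\Delta\Psi+i|\nabla\Psi|^2)u^\chi-\partial_xG^\chi .
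\end{align*}
On the support of $\chi$ we can write $k=\lambda(k)e_p+O(J)$, and then $m=\lambda(k)+O(J)$. In the first term of $\mathcal R$, the parts containing $\lambda(k)$ cancel by the choice of $\Psi$. Hence
\begin{equation}\label{rem}
\|\mathcal R\|\lesssim(QJ+Q^2+MH^{-1/2})\,h_p\lesssim Lh_p .
\end{equation}
The function $\tilde\chi(k):=m\chi(k)$ is $O(M)$ and has Lipschitz constant $\lesssim M/J\le M/Q$. We have
$$\mathcal C=\sum_{0<|\ell|<H}\sum_kc(\ell,k)\,u_\ell u_k\,e^{i(k+\ell)\cdot z},\qquad c(\ell,k):=i\big(\mathbf 1_{|\ell|<Q}\,\tilde\chi(k)-\tilde\chi(k+\ell)\big),$$
and so $|c(\ell,k)|\lesssim M\min(1,|\ell|/Q)$.

\emph{Step 3: testing against a free wave.} Let $\psi(t)=e^{it\Delta}\psi^0$, where $\psi^0=\Pi\psi^0$ and $\|\psi^0\|=1$. Then
$$\langle e^{i\Psi}\mathcal C,\psi\rangle=\sum_\xi(e^{i\Psi})_\xi\sum_{K'<H}\sum_ku_k\,b^{K',\xi}_k,\qquad b^{K',\xi}_k:=\sum_{K'\le|\ell|<2K'}c(\ell,k)\,u_\ell\,\overline{\psi_{k+\xi+\ell}} .$$
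Only $k\in S_p(3C_0(J+K'))$ contribute. After conjugation and the change $\ell\mapsto-\ell$, the sum $b^{K',\xi}$ has the form considered in Lemma \ref{bil}, with $P_{K'}u$ in place of the free wave. We use \eqref{duh} for $P_{K'}u$, which is allowed since $K'\le L$. We also multiply $\psi$ by a function of time which has modulus at least $1$ on $I$, Fourier support in $[-L,L]$, and $L^2$ norm $O(L^{-1/2})$. Lemma \ref{bil}, with $B=\max(J,K')$, $d\sim\min(J,K')$ and $\Lambda=L\le L_B$, gives
$$\|b^{K',\xi}\|_{L^2(I;l^2)}^2\lesssim\frac{M^\epsilon}L(K')^{-2\gamma}\,\Theta,\qquad\Theta:=\frac{M^2}{\max(K',Q)^2}\Big(1+\frac{\min(J,K')}{Q_B}\Big).$$
If $K'\le J$, then $Q_B=Q$ and $\Theta\lesssim M^2/Q^2=L^2$. If $K'>J$, then $\Theta\lesssim(J/B)M^2/L_B\le(J/B)L^2$, because $L_B\ge L\ge M^{2/3}$. In both cases $\Theta\lesssim L^2J/(J+K')$.

Now use \eqref{wien} and the Cauchy-Schwarz inequality in $k$, $t$ and $K'$. For $[t_1,t_2]\subset I$ we obtain
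$$\int_{t_1}^{t_2}|\langle e^{i\Psi}\mathcal C,\psi\rangle|\,dt\lesssim(M^\epsilon L)^{1/2}\|h_p\|_{L^2(t_1,t_2)} .$$
By \eqref{rem} and $|I|\le1/L$, the same bound holds for $\mathcal R$. Taking the supremum over $\psi^0$, we see that $Y(t):=e^{-it\Delta}v(t)$ satisfies
\begin{equation}\label{var}
\|Y(t_2)-Y(t_1)\|^2\lesssim M^\epsilon L\int_{t_1}^{t_2}h_p^2\,dt .
\end{equation}

\emph{Step 4: modulations.} Since $\|Y\|\lesssim h_p$, we have $\|Y\|\lesssim A$ at some point of $I$. By \eqref{var} this bound holds on all of $I$. Let $\tilde Y:=\mathbf 1_{I'}Y$. Then \eqref{var} and Fubini's theorem give
$$\int_\R\|\tilde Y(t+t')-\tilde Y(t)\|^2\,dt\lesssim|t'|A^2\qquad(t'\in\R).$$
Average over $0<t'<1/\Lambda$ and use Plancherel's theorem. The part of $\tilde Y$ with time frequencies $|\tau|>\Lambda/2$ then has norm $\lesssim\Lambda^{-1/2}A$. Also $\|\tilde Y\|_{L^2}\lesssim L^{-1/2}A$. A dyadic decomposition in $\tau$ gives (ii).
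\end{proof}

\subsection{Proof of Lemma \ref{flux}}\label{s4}
We distinguish two ranges of $K$.

\medskip
(I) \emph{Let $K\le M^\delta$.} Fix $\ell$ and regard $\sigma$ as a smooth function of $k\in\R^2$. By \eqref{dist} and the support property of $\phi'$, each $k$ in its support has the form $\lambda e_p+O(M^{1/3})$ with $p\in\D_P$ and $\lambda\sim M$. So \eqref{dio} gives $|k\cdot\ell|\gtrsim MK^{-2}$ there. By \eqref{Phi}, the function $\beta(k):=\sigma(\ell,k)/(2k\cdot\ell)$ satisfies
$$|\beta|\lesssim K^3M^{-1},\qquad|\nabla\beta|\lesssim K^3M^{-4/3}.$$
Equation \eqref{four} gives
$$\sigma X_{\ell,k}=-i\beta\,\partial_tX_{\ell,k}+\beta\,\ell_1F_\ell u_k\overline{u_{k+\ell}}+u_\ell\,\beta\big(mF_k\overline{u_{k+\ell}}-(m+\ell_1)u_k\overline{F_{k+\ell}}\big).$$
Since $\|u\|_\A+\|F\|_\A\lesssim1$, the first two terms contribute $\lesssim K^4M^{-1}\int U_N^2\,d\nu_T$ to $\J_{K,M,N}$.

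In the third term we insert \eqref{para} with $H\sim M^{1/6}$ and add over $k$. By \eqref{vth}, the terms containing $G$ are $O(|u_\ell|K^3M^{-\gamma/6}U_N^2)$. After a shift of $k$, the other terms equal
$$u_\ell\sum_{|\xi|<H}u_\xi\sum_k\big[(m+\xi_1)\beta(k+\xi)-(m+\ell_1)\beta(k)\big]\,u_k\overline{u_{k+\ell+\xi}} .$$
The bracket is $O(K^3M^{-1/6})$ and is supported in $|k|\geq N/4$. Altogether
$$|\J_{K,M,N}|\lesssim K^3M^{-\gamma/6}\int U_N^2\,d\nu_T\le M^{-\gamma/10}\int U_N^2\,d\nu_T,$$
and \eqref{tame} finishes this case.

\medskip
(II) \emph{Let $M^\delta<K\le M^{1-\delta}$.} Then $K^{-\gamma}\le M^{-10\epsilon}$. Take $J:=\max(K,M^{1/3+\epsilon})$, and let $Q$, $L$, $H$ be as in Lemma \ref{gauge}. If $T\le1/L$, the claim follows from \eqref{triv}, since $K\le L$. Otherwise we divide $[0,T]$ into intervals $I$ with $1/(2L)\le|I|\le1/L$.

Let $\mathcal P$ be a maximal $(PJ/M)$-separated subset of $\D_P$. By \eqref{dist}, if $J\le B\lesssim M^{1-\delta}$, each point lies in $O(B/J)$ of the sets $S_p(B)$, $p\in\mathcal P$. With \eqref{para}, this gives
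\begin{equation}\label{sumh}
\sum_{p\in\mathcal P}h_p^2\lesssim(1+H\vartheta_H^2)\,U_N^2 .
\end{equation}

If $\sigma(\ell,k)\ne0$, then $\nabla\Phi\ne0$ somewhere on the segment from $k$ to $k+\ell$. Hence $k\in S_p(CJ)$ for some $p\in\mathcal P$ and an absolute constant $C\ge1$. Put $d_p(k):=\operatorname{dist}(k,\Gamma_p)/(CJ)$ and
$$\zeta_p:=\min\big(1,(2-d_p)_+\big),\qquad\chi_p:=\frac{\rho\,\zeta_p}{\max(1,\sum_{q\in\mathcal P}\zeta_q)},\qquad\chi_p':=\min\big(1,(5-d_p)_+\big).$$
The functions $\chi_p$ and $\chi_p'$ are adapted to $p$, with $C_0=5C$, and
$$\sigma(\ell,k)=\sum_{p\in\mathcal P}M\big(\Phi(k+\ell)-\Phi(k)\big)\chi_p(k)\chi_p'(k+\ell).$$
Let $\J_{p,I}$ be the part of $\J_{K,M,N}$ that corresponds to one $p$ and one $I$. We claim that
\begin{equation}\label{loc}
|\J_{p,I}|\lesssim K^{-\gamma}M^{2\epsilon}\int_Ih_p^2\,dt .
\end{equation}
Given this, \eqref{sumh} yields $|\J_{K,M,N}|\lesssim M^{-8\epsilon}\int_0^T(1+H\vartheta_H^2)U_N^2\,dt$. Since $H$ does not depend on $N$, the lemma then follows from \eqref{tame} and \eqref{vth}.

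It remains to prove \eqref{loc}. The errors from Lemma \ref{gauge}(i) contribute $O(KM^{-2}\int_Ih_p^2\,dt)$, which is acceptable, and we omit them below.

\emph{Suppose that $K<J$.} Then $J=M^{3\epsilon/2}Q$. The factor $M(\Phi(k+\ell)-\Phi(k))$, restricted to $k$ in the support of $\chi_p$, is a symbol of size $O(K)$. Replace $u^{\chi_p}$ by $e^{-i\Psi}v$ and expand $e^{-i\Psi}$ in its Fourier series, using \eqref{wien}. Put $u^{\chi_p'}$ in $L^2(I\times\T^2)$. To the remaining product apply \eqref{duh}, Lemma \ref{gauge}(ii), and Lemma \ref{bil} with $B=J$ and $d\sim J$. We obtain
$$|\J_{p,I}|\lesssim K^{1-r}\|h_p\|_{L^2(I)}\sum_\Lambda\min\Big\{M,\ M^{5\epsilon/4}\Big(\frac\Lambda L\Big)^{1/2}\Big\}\frac A{\Lambda^{1/2}}\lesssim K^{-\gamma}M^{7\epsilon/4}\log M\int_Ih_p^2\,dt .$$

\emph{Suppose that $K=J$.} The function $\varphi:=(M/J)(\Phi-\phi(p))$ vanishes on $\Gamma_p$. By \eqref{Phi}, $\varphi\chi_p$ and $\varphi\chi_p'$ are adapted. The symbol of $\J_{p,I}$ is
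$$K\big[\chi_p(k)\,(\varphi\chi_p')(k+\ell)-(\varphi\chi_p)(k)\,\chi_p'(k+\ell)\big].$$
So $\J_{p,I}$ is the difference of two integrals of the form $K\int_I\int_{\T^2}u^+u^\chi\overline{u^{\chi'}}$, where $\chi$ and $\chi'$ are adapted and $u^+$ is the part of $P_Ku$ with $\ell_1>0$. The phase $\Psi$ is real and is the same for $\chi$ and $\chi'$. We may therefore replace $u^\chi\overline{u^{\chi'}}$ by $v\,\overline{v'}$, with $v$ and $v'$ given by Lemma \ref{gauge}. By \eqref{duh} and Lemma \ref{gauge}(ii), we are left with the integrals
$$\int_\R\int_{\T^2}(W(t)f)\;v^\Lambda\;\overline{v'^{\Lambda'}}\,dz\,dt,$$
where $f=P_Kf$ has spectrum in $\{\ell_1>0\}$.

Let $\Lambda^*:=\max(\Lambda,\Lambda')$. Since $|k+\ell|^2-|k|^2-|\ell|^2=2k\cdot\ell$, only frequencies with $|k\cdot\ell|\le\Lambda^*$ contribute. We decompose the three factors according to Lemma \ref{orth} with this value. Each set $E$ has diameter $\lesssim\Lambda^*/K=Q\Lambda^*/L$. For each $E$ we put the factor with the larger modulation in $L^2$. We apply Lemma \ref{bil}, with $B=J$ and $d\sim Q\Lambda^*/L$, to the product of the other factor with $W(t)f$ or $W(t)\bar f$. After adding over $E$ by Lemma \ref{orth}(ii), the integral is
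$$\lesssim\min\Big\{M,\ M^{\epsilon/2}\frac{(\Lambda\Lambda')^{1/2}}L\Big\}\frac{A^2}{(\Lambda\Lambda')^{1/2}}\,\|f\| .$$
Adding over $\Lambda$ and $\Lambda'$, we find
$$|\J_{p,I}|\lesssim K^{1-r}M^{\epsilon/2}(\log M)^2\frac{A^2}L=K^{-\gamma}M^{3\epsilon/2}(\log M)^2\int_Ih_p^2\,dt .$$
This proves \eqref{loc} in both cases.\qed

\subsection{Proof of Lemma \ref{DE}}
Put $[m]:=\max(1,|m|)$, so that the norm dual to that of $Z$ is $\|f\|_{Z^*}=\|[m]^{1/2}f_k\|_{l^2}$. We first show that
\begin{equation}\label{prodZ}
\|qf\|_{Z^*}\lesssim\|q\|_{H^r}\|f\|_{Z^*},\qquad\|qf\|_Z\lesssim\|q\|_{H^r}\|f\|_Z .
\end{equation}
We have $[m+m']^{1/2}\lesssim[m']^{1/2}+[m]^{r/2}[m']^{-\gamma/2}$. So Young's inequality gives
$$\|qf\|_{Z^*}\lesssim\|q\|_\A\|f\|_{Z^*}+\|[m]^{r/2}q_k\|_{l^2_ml^1_n}\,\|[m]^{-\gamma/2}f_k\|_{l^1_ml^2_n}.$$
The first bound in \eqref{prodZ} follows by the Cauchy-Schwarz inequality, and the second by duality.

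Let $v:=u-\tilde u$ and $q:=(u+\tilde u)/2$. Then $v$ and $q$ satisfy the equation of Lemma \ref{nf}, with $G=qv$ and $G=(u^2+\tilde u^2)/4$, respectively. Since $q$ is real,
$$\|v(T)\|_Z^2-\|v(0)\|_Z^2=\im\int_0^T\sum_{k,k'}(\sgn m-\sgn m')\,q_{k-k'}v_{k'}\overline{v_k}\,dt,$$
and the sum converges absolutely. The norms of $Z$ and $Z^*$ agree on the modes with $m=0$. So by \eqref{prodZ} the terms with $mm'=0$ contribute $O(T\sup\|v\|_Z^2)$.

The other terms are of the form $v_{k_1}v_{k_2}q_{k_3}$, for triads with $m_1m_2>0$ and hence $\mu=|m_3|$. Put
$$b_k:=[m]^{-1/2}\big(|v_k|+|(qv)_k|\big),\qquad g_k:=|q_k|+|(u^2+\tilde u^2)_k| .$$
Then $\|b\|\lesssim\|v\|_Z$ and $\|g\|_{H^r}\lesssim1$. By Lemma \ref{nf}, these terms contribute
$$\lesssim T^{\epsilon/2}\int\sum\K\,|m_1m_2|^{1/2}\,b_{k_1}b_{k_2}g_{k_3}\,d\nu_T .$$
Let $K$ and $N$ be the sizes of the smallest and the largest frequency. If $k_3$ is the smallest, then $|m_1m_2|^{1/2}\le\mu\lesssim K$, and Lemma \ref{tri} bounds the block by $K^{1+\epsilon}\|P_Kg\|\|b_{\sim N}\|^2$. Otherwise $|k_3|\sim N$ and $|m_1m_2|^{1/2}\lesssim(KN)^{1/2}$, and Lemma \ref{tri} with $M=N$ bounds the block by $K^\epsilon N\|g_{\sim N}\|\|b\|^2$. As $\epsilon<\gamma$, both bounds can be added over $K$ and $N$. The same argument applies at earlier final times, so
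$$\sup_{[0,T]}\|v\|_Z^2\le\|v(0)\|_Z^2+CT^{\epsilon/2}\sup_{[0,T]}\|v\|_Z^2 .$$
This proves the lemma for small $T$. The general case follows by dividing $[0,T]$ into $O(1)$ intervals.\qed

\section{Proof of Theorem \ref{TP}}

We use the following classical consequence of the energy method \cite{Ka}. It relies only on $\mathcal H\Delta$ being a skew-adjoint Fourier multiplier, so it needs no condition on the mean.

\begin{lemma}\label{kato}
For every real $u^0\in C^\infty(\T^2)$, the IVP \eqref{BO} has a unique maximal smooth solution, defined on an interval $[0,T^*)$. If $T^*<\infty$, then $\|u(t)\|_{H^3}\to\infty$ as $t\to T^*$.
\end{lemma}

Take $r:=\min(s,3/2)$.

\begin{lemma}\label{time}
For every $R_0>0$ there are $T\in(0,1]$ and $R>0$, depending only on $r$ and $R_0$, with the following property. If $u^0$ is smooth and $\|u^0\|_{H^r}\le R_0$, then $T^*>T$, the bound \eqref{hyp} holds, and for every weight $a$
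\begin{equation}\label{pers}
\|u\|_{a,T}\lesssim\|u^0\|_a .
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{EE} with $a_N=N^r$. There are $C_1'\ge1$, independent of $R$, and $C_2'(R)$ such that
$$\sup_{[0,t]}\|u\|_{H^r}^2\le C_1'R_0^2+C_2'(R)\,t^{\epsilon/2}\sup_{[0,t]}\|u\|_{H^r}^2$$
whenever $t\le1$, $t<T^*$ and the left side is at most $R^2$. Choose $R^2=4C_1'R_0^2$, and then $T\le1$ with $C_2'(R)T^{\epsilon/2}\le1/2$. For $t\le T$ the bound $R^2$ then improves to $R^2/2$. By continuity, $\|u(t)\|_{H^r}\le R$ on $[0,T]\cap[0,T^*)$.

Now let $a$ be any weight. We apply Lemma \ref{EE} on $O(1)$ consecutive intervals, short enough for its last term to be absorbed. This gives $\|u(t)\|_a\lesssim\|u^0\|_a$ on $[0,T]\cap[0,T^*)$. The choice $a_N=N^3$ and Lemma \ref{kato} show that $T^*>T$.
\end{proof}

\subsection{End of the proof}
Uniqueness follows from Lemma \ref{DE}.

Let $(u^{0,j})$ be a sequence that converges in $H^s$. Choose dyadic numbers $1<N_1<N_2<\cdots$ with $\sup_j\|P_{\ge N_i}u^{0,j}\|_{H^s}\le4^{-i}$, and put $a_N:=N^s2^{\#\{i:N_i\le N\}}$. Then $a$ is a weight and $\sup_j\|u^{0,j}\|_a<\infty$. Moreover, for every $i$,
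\begin{equation}\label{interp}
\|f\|_{H^s}\lesssim N_i^{s+1/2}\|f\|_Z+2^{-i}\|f\|_a .
\end{equation}

Let $\|u^0\|_{H^s}\le R_0$ and take $u^{0,j}:=P_{<2^j}u^0$. By Lemma \ref{time}, the smooth solutions $u^j$ exist on $[0,T]$ and $\|u^j\|_{a,T}$ is bounded. By Lemma \ref{DE} they form a Cauchy sequence in $C([0,T];Z)$. By \eqref{interp} they converge in $C([0,T];H^s)$. The limit solves \eqref{BO}, and it satisfies \eqref{hyp} and \eqref{pers} for every weight.

Finally, let $u^{0,j}\to u^0$ be any convergent sequence in the ball of $H^s$, and choose $a$ as above. By Fatou's lemma, $\|u^0\|_a<\infty$. Then \eqref{pers}, Lemma \ref{DE} and \eqref{interp} show that the corresponding solutions converge to $u$ in $C([0,T];H^s)$.\qed

\section{Proof of Theorem \ref{TI}}

\subsection{The case $0<s<1$}
For positive integers $b$ and $c$ let
$$k_1=(b,-1),\qquad k_2=(c,bc),\qquad k_3=k_1+k_2 .$$
Then $k_1\cdot k_2=0$ and the first coordinates $m_j$ are positive. With $\kappa:=(m_1m_2m_3)^{1/2}$, the functions
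$$A_1(\tau)=\frac{\sqrt{m_1}}{\cosh\kappa\tau},\qquad A_2(\tau)=\frac{\sqrt{m_2}}{\cosh\kappa\tau},\qquad A_3(\tau)=-i\sqrt{m_3}\tanh\kappa\tau$$
solve the three-wave system
\begin{equation}\label{3w}
A_1'=-im_1A_3\overline{A_2},\qquad A_2'=-im_2A_3\overline{A_1},\qquad A_3'=-im_3A_1A_2 .
\end{equation}
Put $V(z,t,\tau):=2\operatorname{Re}\sum_jA_j(\tau)e^{i(k_j\cdot z-|k_j|^2t)}$. Its homogeneous $\dot H^s$ norm is $\mathcal N(\tau):=(2\sum_j|k_j|^{2s}|A_j(\tau)|^2)^{1/2}$, and
$$\lim_{\tau\to\infty}\frac{\mathcal N(\tau)^2}{\mathcal N(0)^2}=\frac{m_3|k_3|^{2s}}{m_1|k_1|^{2s}+m_2|k_2|^{2s}}\longrightarrow(1+c^2)^s\qquad\text{as }b\to\infty .$$
So we can fix $c$, $b$ and $\tau_0>0$ with $\mathcal N(\tau_0)\ge4\eta^{-2}\mathcal N(0)$. The constants below depend on these choices.

Consider the products of two waves in $VV_x$. The frequency $k_i+k_j$ is resonant only if $k_i\cdot k_j=0$, that is, if $\{i,j\}=\{1,2\}$. The frequency $k_i-k_j$, with $m_i>m_j$, is resonant only if $k_j\cdot(k_i-k_j)=0$, that is, if $i=3$. The derivative removes the frequencies with first coordinate zero. By \eqref{3w}, $V_\tau$ cancels all the resonant terms. Hence $V_\tau+VV_x$ is a finite sum of terms $g(\tau)e^{i(k\cdot z-\varpi t)}$ with $m\ne0$ and $\varpi\ne\omega(k)$.

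Multiply each of these terms by $i/(\omega(k)-\varpi)$ and call the sum $V_2$. It is real, and $(\partial_t+\mathcal H\Delta)V_2=-V_\tau-VV_x$. For small $\alpha>0$, the function
$$U(z,t):=\alpha V(z,t,\alpha t)+\alpha^2V_2(z,t,\alpha t)$$
therefore solves the equation up to an error $O(\alpha^3)$ in $H^3$. Let $u$ be the smooth solution with $u(0)=U(0)$. It has zero mean in $x$. Since $\|U\|_{H^4}\lesssim\alpha$, the classical energy estimate gives
$$\frac d{dt}\|u-U\|_{H^3}\lesssim\big(\alpha+\|u-U\|_{H^3}\big)\|u-U\|_{H^3}+\alpha^3 .$$
By Gronwall's inequality, a continuity argument and Lemma \ref{kato}, $u$ exists on $[0,\tau_0/\alpha]$ and $\|u-U\|_{H^3}\lesssim\alpha^2$ there. In particular, $\|u(t)\|_{\dot H^s}=\alpha\mathcal N(\alpha t)+O(\alpha^2)$.

For $\lambda\in\mathbb N$, the function $u^\lambda(z,t):=\lambda u(\lambda z,\lambda^2t)$ is again a solution on $\T^2$, and $\|u^\lambda(t)\|_{\dot H^s}=\lambda^{1+s}\|u(\lambda^2t)\|_{\dot H^s}$. Take
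$$\alpha:=\frac{\eta\,\lambda^{-1-s}}{2\mathcal N(0)},\qquad t_*:=\frac{\tau_0}{\alpha\lambda^2}\sim\lambda^{s-1}.$$
All frequencies of $u^\lambda$ have size at least $\lambda$, so the ratio of its $H^s$ and $\dot H^s$ norms tends to $1$. As $\lambda\to\infty$ we get $t_*\to0$, $\|u^\lambda(0)\|_{H^s}\to\eta/2$ and $\liminf\|u^\lambda(t_*)\|_{H^s}\ge2/\eta$.

\subsection{The case $s<0$}
For $\lambda\in\mathbb N$ and $A\ge1$ we take $u(x,y,t)=v(x,\lambda y,t)$, where
$$v_t+\mathcal H(v_{xx}+\lambda^2v_{yy})+vv_x=0,\qquad v(0)=2A\big(\cos(x+y)+\cos(2x+y)\big).$$
The classical energy estimate does not depend on $\lambda$. So there is an absolute constant $c\in(0,1)$ such that $v$ is smooth and $\|v\|_{H^3}\lesssim A$ on $[0,c/A]$. By Duhamel's formula, $v(t)$ differs from the linear solution by $O(A^2t)$ in $L^2$. Hence
$$(v^2/2)_{(1,0)}=A^2e^{-3it}+O(A^3t).$$
A second use of Duhamel's formula gives $|v_{(1,0)}(t)|\ge A^2\sin t-CA^3t^2$. At $t_*=c'/A$, with $c'>0$ small and absolute, we obtain $\|u(t_*)\|_{H^s}\gtrsim|v_{(1,0)}(t_*)|\gtrsim A$, uniformly in $\lambda$. On the other hand, $\|u(0)\|_{H^s}\lesssim A\lambda^s$. It suffices to choose first $A$ large and then $\lambda$ large.\qed

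\end{document}
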